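\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\argmin}{argmin}

\begin{document}

\title[Convergence of the martingale Sinkhorn algorithm]{Convergence of the martingale Sinkhorn algorithm and stability of martingale Schr\"odinger bridges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Entropic martingale transport is computed by a variant of Sinkhorn's algorithm. Existing convergence results rest on uniform bounds for the dual potentials. Such bounds are not available for general marginals, and optimal potentials need not even exist.

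We prove convergence without compactness, irreducibility or dual attainment. Under integrability conditions on the data, the iterates converge in total variation as soon as the value is finite and the Laplace transform of the terminal law is finite on some open set. This tail condition is sharp, and it always holds for nonnegative asset prices. On the line, we also show that the martingale Schr\"odinger system has exactly one solution for every pair in convex order, even of infinite entropy, and that this solution is stable. The main tool on the line is a property of pairs of kernels which is preserved when couplings are lifted to laws of kernels and passed to the limit.

\medskip
\noindent\emph{Keywords: Sinkhorn's algorithm, martingale transport, Schr\"odinger bridge, stability, adapted weak topology.}
\end{abstract}
\maketitle

\section{Introduction and main results}

Let $\mu,\nu$ be probability measures on $\R^d$ and let $c\colon\R^d\times\R^d\to[0,\infty)$ be Borel. In entropic optimal transport one minimizes
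\[
\cH(\pi):=\int c\,d\pi+H(\pi|\mu\otimes\nu)
\]
over all couplings $\pi$ of $\mu$ and $\nu$. Here $H(\alpha|\beta)=\int\log\frac{d\alpha}{d\beta}\,d\alpha$ for a probability $\alpha$ and a finite measure $\beta$, with value $+\infty$ unless $\alpha\ll\beta$. Sinkhorn's algorithm approaches the optimizer by fitting the two marginals in turn. Each iterate solves the Schr\"odinger system for its own marginals, so convergence of the algorithm is a question of stability. Nutz and Wiesel \cite{NW23} used this to prove convergence for continuous costs with an exponential moment.

We take up the same question for martingale couplings, where the theory is much less complete.

\subsection{Convergence of the martingale Sinkhorn algorithm}

We write $\cP_r(\R^d)$ for the probability measures with finite $r$th moment, $\cW_1$ for the Wasserstein distance, and $p(g)$ for $\int g\,dp$. Given $\mu,\nu\in\cP_1(\R^d)$, let $\Pi_M(\mu,\nu)$ be the set of couplings $\pi=\mu(dx)\pi_x(dy)$ such that $\pi_x$ has barycenter $x$ for $\mu$-a.e.\ $x$. The entropic martingale transport problem is
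\begin{equation}\tag{EMOT}\label{EMOT}
V:=\inf_{\pi\in\Pi_M(\mu,\nu)}\cH(\pi).
\end{equation}
It is used to approximate martingale optimal transport and to calibrate models to option prices \cite{DM18,DMHL19,HL19}. If $V<\infty$, there is a unique optimizer $\pi^*$, cf.\ \cite{Cs75}.

The martingale Sinkhorn algorithm, which goes back to De March and Henry-Labord\`ere \cite{DM18,DMHL19}, starts from $g_0=0$ and iterates
\begin{equation}\tag{MS}\label{MS}
\begin{aligned}
h_n(x)&:=\argmin_{h\in\R^d}\int e^{h\cdot(y-x)+g_n(y)-c(x,y)}\,\nu(dy),\\
f_n(x)&:=-\log\int e^{h_n(x)\cdot(y-x)+g_n(y)-c(x,y)}\,\nu(dy),\\
g_{n+1}(y)&:=-\log\int e^{f_n(x)+h_n(x)\cdot(y-x)-c(x,y)}\,\mu(dx).
\end{aligned}
\end{equation}
Its $n$th iterate is the probability measure
\[
\pi^n(dx,dy):=e^{f_n(x)+h_n(x)\cdot(y-x)+g_n(y)-c(x,y)}\,\mu(dx)\,\nu(dy).
\]
Often $h_n(x)$ is defined by requiring that $\pi^n_x$ have barycenter $x$. If that equation has a solution, it is the minimizer in \eqref{MS} by Jensen's inequality. For heavy-tailed $\nu$ it may have none.

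Let $O$ be the interior of the convex hull of $\supp\nu$. Whenever we discuss the algorithm we assume
\begin{equation}\tag{A}\label{A}
\mu,\nu\in\cP_1(\R^d),\qquad \mu(O)=1,\qquad V<\infty.
\end{equation}
Then \eqref{MS} is well defined, see Lemma \ref{lem:identities}. The condition $\mu(O)=1$ is forced: after reducing to the affine hull of $\supp\nu$, the minimum in \eqref{MS} is not attained for $x\notin O$. Convergence turns out to be governed by the tail condition
\begin{equation}\tag{L}\label{L}
\cD:=\Big\{\theta\in\R^d:\int e^{\theta\cdot y}\,\nu(dy)<\infty\Big\}\quad\text{spans }\R^d.
\end{equation}
On the line, \eqref{L} says that at least one tail of $\nu$ decays exponentially. It holds for every $\nu$ on $[0,\infty)^d$, and thus for lognormal or power-law prices.

\begin{theorem}[Convergence on the line]\label{thm:line}
Let $d=1$ and assume \eqref{A} and \eqref{L}. Let $c$ be continuous with $c(x,y)\le a(x)+b(y)$ for some $a\in L^1(\mu)$, $b\in L^1(\nu)$. Then $\pi^n\to\pi^*$ in total variation.
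\end{theorem}

\begin{theorem}[Convergence in every dimension]\label{thm:Rd}
Assume \eqref{A}, \eqref{L} and $\nu\in\cP_2(\R^d)$. Suppose that for all $x$ in a set of positive $\mu$-measure there is $\beta>0$ with
\begin{equation}\label{eq:growth}
\int e^{\beta c(x,y)-|y|}\,\nu(dy)<\infty.
\end{equation}
Then $H(\pi^*|\pi^n)\searrow0$ and $\mu(f_n)+\nu(g_n)\nearrow V$. In particular, $\pi^n\to\pi^*$ in total variation.
\end{theorem}

Condition \eqref{eq:growth} holds for every cost of linear growth in $y$, and for every cost of quadratic growth if $\nu$ is subgaussian. The tail condition cannot be weakened:

\begin{corollary}\label{cor:sharp}
Let $\nu\in\cP_2(\R^d)$, or $\nu\in\cP_1(\R)$, and suppose $O\ne\emptyset$. The iterates converge to $\pi^*$ for all bounded continuous $c$ and all $\mu$ satisfying \eqref{A} if and only if \eqref{L} holds.
\end{corollary}

On finite spaces, convergence follows from Csisz\'ar's theorem on iterated projections \cite{Cs75}. Beyond that case, the closest work is due to Chen, Conforti, Ren and Wang \cite{CCRW} and to Kazeykina, Ren and Wang \cite{KRW}. The former prove exponential convergence on the line for compactly supported marginals and a bounded smooth cost, provided that some martingale coupling has a density bounded above and away from zero. The latter derive exponential convergence in $\R^d$ from uniform bounds on the potentials. A related scheme is analysed in \cite{BLS}.

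Our theorems give no rate, but they apply where such bounds are impossible. For instance, $\pi^*$ may vanish on a set of positive $\mu\otimes\nu$-measure. To our knowledge they are the first results on general state spaces which need neither bounded supports nor a strict form of the convex order.

\subsection{Stability of martingale Schr\"odinger bridges}

Theorem \ref{thm:line} comes from a structural result of independent interest. Let $\mu,\nu\in\cP_1(\R)$ be in convex order, and let $I_j$, $j=1,2,\dots$, be the connected components of the open set $\{u>0\}$, where
\[
u(z):=\int(y-z)^+\,(\nu-\mu)(dy).
\]
Outside these intervals no martingale coupling moves any mass. We call $\pi\in\Pi_M(\mu,\nu)$ a \emph{$c$-bridge} if it solves the martingale Schr\"odinger system on each of them. That is, there are Borel functions $f,h\colon\R\to\R$ and $g^j\colon\R\to[-\infty,\infty)$ with
\begin{equation}\label{eq:bridge}
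\pi_x(dy)=e^{f(x)+h(x)(y-x)+g^j(y)-c(x,y)}\,\nu(dy)\qquad\text{for $\mu$-a.e.\ }x\in I_j.
\end{equation}
We call $(\mu,\nu,c)$ \emph{admissible} if $\mu,\nu\in\cP_1(\R)$ are in convex order, $c$ is continuous, and $0\le c(x,y)\le a(x)+b(y)$ for some $a\in L^1(\mu)$, $b\in L^1(\nu)$.

\begin{theorem}[Existence, uniqueness and stability]\label{thm:bridge}
Let $(\mu,\nu,c)$ be admissible.
\begin{enumerate}
\item[(i)] There is exactly one $c$-bridge $\pi\in\Pi_M(\mu,\nu)$. If $V<\infty$, then $\pi=\pi^*$.
\item[(ii)] Let $(\mu_k,\nu_k,c_k)$ be admissible, with $\mu_k\to\mu$ and $\nu_k\to\nu$ in $\cW_1$ and $c_k\to c$ locally uniformly. Then the associated bridges converge to $\pi$ in the adapted weak topology, hence also weakly.
\end{enumerate}
\end{theorem}

Potentials for $\pi^*$ were constructed by Nutz and Wiesel \cite{NW24} for $c=0$ under further conditions on the marginals; see \cite{BBBL,CMS} for related results in higher dimensions. The point of Theorem \ref{thm:bridge} is that no entropy needs to be finite, and that (ii) asks for no uniform bound along the sequence. It is the martingale counterpart of a theorem of Ghosal, Nutz and Bernton \cite{GNB}.

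\subsection{Pairs of kernels and the lifted space}

We follow the strategy by which Backhoff-Veraguas and Pammer \cite{BP22} proved stability of unregularized martingale transport. They replace a coupling $\pi$ by the law $J(\pi)\in\cP(\R^d\times\cP(\R^d))$ of $(x,\pi_x)$, a device from \cite{BBP19}. They then show that a condition on finitely many kernels passes to limits of such laws and implies optimality.

We equip $\cP(\R^d)$ with the weak topology. Convergence in the \emph{adapted weak topology} means weak convergence of the lifts $J(\pi)$. The set $\Lambda_M(\mu,\nu)$ consists of all $P\in\cP(\R^d\times\cP(\R^d))$ such that $x$ has law $\mu$, the average of $p$ is $\nu$, and $P$-a.s.\ $p$ has a finite first moment and barycenter $x$.

The monotonicity condition of \cite{BP22} compares sums of costs, and its stability needs costs that are continuous in the kernel. Relative entropy is not. We therefore use a condition on two kernels in which entropy does not appear.

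\begin{definition}[$c$-consistency]
Two points $(x,p),(x',p')\in\R\times\cP(\R)$ are \emph{$c$-related} if there is an affine function $\ell$ with
\[
e^{c(x,y)}\,p(dy)=e^{\ell(y)}\,e^{c(x',y)}\,p'(dy).
\]
They are \emph{separated} if, for some $z\in\R$, one of $p,p'$ is carried by $(-\infty,z]$ and the other by $[z,\infty)$. A set is \emph{$c$-consistent} if any two of its points are $c$-related or separated. A probability on $\R\times\cP(\R)$ is \emph{$c$-consistent} if it is concentrated on such a set.
\end{definition}

The lift of every Sinkhorn iterate is $c$-consistent. We show that this property survives weak limits, and that it singles out one element of $\Lambda_M(\mu,\nu)$.

In higher dimensions martingale transport is unstable \cite{BrJu}, and monotonicity need not imply optimality \cite{BHP}. There we use the relation between kernels quantitatively. Since all kernels of $\pi^n$ share the potential $g_n$, one well-chosen kernel bounds $g_n$ from above up to an affine function, and martingale couplings do not see affine functions.

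\subsection{Outline}
Section \ref{sec:alg} collects the properties of the iteration that hold in every dimension. Section \ref{sec:line} proves Theorems \ref{thm:bridge} and \ref{thm:line}. Section \ref{sec:Rd} proves Theorem \ref{thm:Rd} and does not depend on Section \ref{sec:line}. Section \ref{sec:epi} shows that \eqref{L} is necessary, and the appendix contains three auxiliary lemmas.

\section{On the martingale Sinkhorn algorithm}\label{sec:alg}

In this section we assume \eqref{A}. The kernels of $\pi^n$ may have the wrong barycenter. Our first lemma shows that this can be repaired at an arbitrarily small price in entropy. It is an instance of Csisz\'ar's generalized projection \cite{Cs84}.

\begin{lemma}\label{lem:kernel}
Let $x\in O$, let $\lambda$ be a measure equivalent to $\nu$, and suppose that $Z(h):=\int e^{h\cdot(y-x)}\lambda(dy)$ is finite for some $h$. Then $Z$ has a unique minimizer $h^*$. Put $p:=Z(h^*)^{-1}e^{h^*\cdot(y-x)}\lambda$. For every $\varepsilon>0$ there is a compactly supported probability $q$ with barycenter $x$ and $H(q|p)\le\varepsilon$.
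\end{lemma}

\begin{proof}
The measure $\lambda$ is locally finite. Let $\lambda_M$ be its restriction to $\{|y|<M\}$, and let $Z_M(h):=\int e^{h\cdot(y-x)}\lambda_M(dy)$. For $M$ at least some $M_0$, the point $x$ is interior to the convex hull of $\supp\lambda_M$. Then $Z_M$ is smooth, strictly convex and coercive; let $h_M$ be its minimizer. As $Z_M\nearrow Z$, the function $Z$ is lower semicontinuous and coercive. It is strictly convex on its domain, so $h^*$ exists and is unique.

From $Z_{M_0}(h_M)\le Z_M(h_M)\le Z(h^*)$ we see that $(h_M)$ is bounded. Any accumulation point $h'$ satisfies $Z_{M'}(h')\le\lim_MZ_M(h_M)\le Z(h^*)$ for all $M'$. Hence $h_M\to h^*$ and $Z_M(h_M)\nearrow Z(h^*)$. The probability $q:=Z_M(h_M)^{-1}e^{h_M\cdot(y-x)}\lambda_M$ has barycenter $x$ because $\nabla Z_M(h_M)=0$. Therefore $H(q|p)=\log\big(Z(h^*)/Z_M(h_M)\big)$, which is at most $\varepsilon$ for large $M$.
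\end{proof}

If $\lambda$ depends on $x$ through a jointly Borel density, then $h^*=\lim_Mh_M$ is Borel in $x$. So is $q$, if we always take the least suitable integer $M$.

Let $\sigma_n\nu$ be the second marginal of $\pi^n$. With $f_{-1}:=0$ and $h_{-1}:=0$ we put, for $n\ge0$,
\[
\bar\pi^{n-1}:=e^{f_{n-1}(x)+h_{n-1}(x)\cdot(y-x)+g_n(y)-c(x,y)}\,\mu\otimes\nu,
\]
\[
\delta_n:=\mu(f_n-f_{n-1}),\qquad \eta_n:=H(\nu|\sigma_n\nu).
\]
The following identities are of a well-known type, cf.\ \cite{Cs75,KRW}. We check that they do not require $\pi^n$ to be a martingale coupling.

\begin{lemma}\label{lem:identities}
The iteration is well defined, $g_{n+1}=g_n-\log\sigma_n$, and $\bar\pi^n$ has second marginal $\nu$ for $n\ge0$. If $\gamma=\mu(dx)\gamma_x(dy)$ and $\gamma_x\in\cP_1(\R^d)$ has barycenter $x$ for $\mu$-a.e.\ $x$, then
\begin{equation}\label{eq:pyth}
H(\gamma|\bar\pi^{n-1})=H(\gamma|\pi^n)+\delta_n.
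\end{equation}
Moreover $\delta_n\ge0$, $\sum_n(\delta_n+\eta_n)\le V$, $f_n\in L^1(\mu)$, $g_n\in L^1(\nu)$, and
\begin{equation}\label{eq:gap}
D_n:=\mu(f_n)+\nu(g_n)=\sum_{k\le n}\delta_k+\sum_{k<n}\eta_k=V-H(\pi^*|\pi^n).
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $f_{n-1},h_{n-1},g_n$ are a.e.\ finite and that $\bar\pi^{n-1}$ has mass at most one, as is true for $n=0$. Let $\tau\mu$ be its first marginal. Since $\tau<\infty$ a.e., Lemma \ref{lem:kernel} applies to $\lambda=e^{g_n-c(x,\cdot)}\nu$ for a.e.\ $x$ and defines $h_n$ and $f_n$. Comparing $h_n$ with $h_{n-1}$ gives
\[
f_n-f_{n-1}\ge-\log\tau\ge1-\tau,
\]
so $\delta_n\in[0,\infty]$ is well defined. The probability $\pi^n$ is equivalent to $\mu\otimes\nu$, so $0<\sigma_n<\infty$ a.e. By \eqref{MS} we have $g_{n+1}=g_n-\log\sigma_n$. Thus $\bar\pi^n=\sigma_n^{-1}\pi^n$ has second marginal $\nu$, which closes the induction.

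The function $\log(d\pi^n/d\bar\pi^{n-1})$ is affine in $y$ and equals $f_n(x)-f_{n-1}(x)$ at $y=x$. Integrating first against $\gamma_x$ and then against $\mu$ yields \eqref{eq:pyth}. The measures $\pi^n$ and $\bar\pi^n$ have the same conditional law of $x$ given $y$, so the chain rule gives $H(\pi^*|\pi^n)=H(\pi^*|\bar\pi^n)+\eta_n$. Starting from $H(\pi^*|\bar\pi^{-1})=V$ and alternating the two identities, we obtain the last equality in \eqref{eq:gap}. In particular all $\delta_k$ and $\eta_k=-\nu(\log\sigma_k)$ are finite, which gives the remaining claims.
\end{proof}

The tail condition enters the article only through the next lemma.

\begin{lemma}\label{lem:repair}
Assume \eqref{L}. There are probability densities $\rho_n$ and couplings $\gamma^n\in\Pi_M(\mu,\rho_n\nu)$, $n\ge1$, with $H(\gamma^n_x|\pi^n_x)\le2^{-n}$ for $\mu$-a.e.\ $x$ and
\begin{equation}\label{eq:rho}
\sum_nH(\rho_n\nu|\nu)<\infty,\qquad\int(1+|y|)\,|\rho_n-1|\,d\nu\to0.
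\end{equation}
\end{lemma}

\begin{proof}
Take the kernels $\gamma^n_x$ from Lemma \ref{lem:kernel} with $\varepsilon=2^{-n}$, and let $\rho_n\nu$ be the second marginal of $\gamma^n:=\mu(dx)\gamma^n_x(dy)$. By \eqref{eq:pyth},
\[
H(\rho_n\nu|\nu)\le H(\gamma^n|\bar\pi^{n-1})\le2^{-n}+\delta_n.
\]
This is summable, and $\rho_n\to1$ in $L^1(\nu)$ by Pinsker's inequality.

Let $\theta\in\cD$ and $\xi(y):=\theta\cdot y$. Since $\nu(e^{\xi^+})<\infty$, Lemma \ref{lem:young} shows that $\nu(\xi^+(\rho_n-1)^+)$ is finite and tends to $0$. Also $\nu(\xi^+(1-\rho_n)^+)\to0$ by dominated convergence. As $\xi^+$ is $\gamma^n$-integrable, Fubini's theorem gives $\nu(\xi\rho_n)=\mu(\xi)=\nu(\xi)$. Hence $\nu(\xi^-\rho_n)$ is finite and tends to $\nu(\xi^-)$. By Scheff\'e's lemma, $\nu(|\xi|\,|\rho_n-1|)\to0$. It remains to let $\theta$ run through a basis of $\R^d$ contained in $\cD$.
\end{proof}

\section{Stability of martingale Schr\"odinger bridges}\label{sec:line}

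In this section $d=1$ and $(\mu,\nu,c)$ is admissible, with $a,b\ge0$. For $p\in\cP_1(\R)$ with barycenter $x$ let
\[
u_p(z):=\int(y-z)^+\,p(dy)-(x-z)^+.
\]
This function is nonnegative. It is positive exactly on the interior $I(p)$ of the convex hull of $\supp p$. For every $\gamma\in\Pi_M(\mu,\nu)$ we have $u=\int u_{\gamma_x}\,\mu(dx)$.

We use the decomposition theorem of Beiglb\"ock and Juillet \cite[Theorem A.4]{BJ16}. Let $\mu^j:=\mu|_{I_j}$. There are measures $\nu^j\le\nu$, carried by the closure of $I_j$, such that for every $\gamma\in\Pi_M(\mu,\nu)$ the restriction $\gamma|_{I_j\times\R}$ has second marginal $\nu^j$, and $\gamma_x=\delta_x$ for $\mu$-a.e.\ $x\notin\bigcup_jI_j$. It follows that $\nu^j=\nu$ on $I_j$, and that $I_j$ is the interior of the convex hull of $\supp\nu^j$. For a $c$-bridge, the kernels in \eqref{eq:bridge} are equivalent to each other, and hence to $\nu^j$.

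\subsection{Stability of \texorpdfstring{$c$}{c}-consistency}

\begin{lemma}\label{lem:closed}
Let $c_k\to c$ locally uniformly, $(x_k,p_k)\to(x,p)$ and $(x_k',p_k')\to(x',p')$. Suppose that for each $k$ the points $(x_k,p_k),(x_k',p_k')$ are $c_k$-related or separated, and that $(x,p),(x',p')$ are not separated. Then the latter are $c$-related by a unique affine function $\ell$. For large $k$ the former are $c_k$-related by functions $\ell_k$, and $\ell_k\to\ell$.
\end{lemma}

\begin{proof}
Suppose that infinitely many pairs are separated, by points $z_k$. These points are bounded by tightness. By the Portmanteau theorem, an accumulation point of them separates $p$ and $p'$, which is excluded. So for large $k$ we have $\alpha_k=e^{\ell_k}\alpha_k'$, where
\[
\alpha_k:=e^{c_k(x_k,\cdot)}p_k,\qquad\alpha_k':=e^{c_k(x_k',\cdot)}p_k'.
\]
These measures converge vaguely to $\alpha:=e^{c(x,\cdot)}p$ and $\alpha':=e^{c(x',\cdot)}p'$.

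Fix a norm on the affine functions and suppose that $(\ell_k)$ is unbounded. Along a subsequence, $\|\ell_k\|\to\infty$ and $\ell_k/\|\ell_k\|\to m\ne0$. Then $e^{\ell_k}\to0$ locally uniformly on $\{m<0\}$, so $\alpha$ vanishes there. Likewise $\alpha'$ vanishes on $\{m>0\}$. Both measures are nonzero, so $m$ is not constant, and its zero separates $p$ and $p'$. This is again excluded.

Thus $(\ell_k)$ is bounded, and each accumulation point $\ell$ satisfies $\alpha=e^\ell\alpha'$. The measure $p'$ is not a Dirac mass, for otherwise $p=p'$ and the two would be separated. Hence $\ell$ is unique.
\end{proof}

\begin{proposition}\label{prop:stable}
Let $c_k\to c$ locally uniformly, let $P^k$ be $c_k$-consistent, and let $P^k\to P$ weakly. Then $\supp P$ is $c$-consistent.
\end{proposition}

\begin{proof}
Let $P^k$ be concentrated on the $c_k$-consistent set $\Gamma_k$. Each open neighbourhood of a point of $\supp P$ has positive $P^k$-measure for large $k$. So every point of $\supp P$ is the limit of a sequence whose $k$th term lies in $\Gamma_k$. Now apply Lemma \ref{lem:closed}.
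\end{proof}

A limit of lifts is in general not the lift of a coupling. Consistency rules this out, and it also produces the potentials.

\begin{proposition}\label{prop:structure}
A measure $P\in\Lambda_M(\mu,\nu)$ is $c$-consistent if and only if $P=J(\pi)$ for a $c$-bridge $\pi\in\Pi_M(\mu,\nu)$.
\end{proposition}

\begin{proof}
Let $\pi$ be a $c$-bridge. Off a $\mu$-null set, two kernels starting in the same $I_j$ are $c$-related by \eqref{eq:bridge}, and any other two are separated by the decomposition theorem.

Conversely, let $P$ be $c$-consistent. Let $\Gamma$ be the set of $(x,p)\in\supp P$ such that $p\in\cP_1(\R)$ has barycenter $x$. This is a Borel set of full measure. It is $c$-consistent by Proposition \ref{prop:stable}, applied to a constant sequence. For $(x,p)\in\Gamma$, either $p=\delta_x$ or $x\in I(p)$. Related kernels have the same interval $I(p)$, while separated kernels have disjoint intervals. The nonempty intervals that occur therefore form a countable disjoint family $\mathcal I$. A point $(x,\delta_x)\in\Gamma$ is separated from every point of $\Gamma$ with a non-Dirac kernel, so $x$ lies in no member of $\mathcal I$. Consequently, for $(x,p)\in\Gamma$ and $I\in\mathcal I$,
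\begin{equation}\label{eq:class}
x\in I\iff I(p)=I,
\end{equation}
and any two points of $\Gamma$ over the same $I$ are $c$-related and not separated.

Let $(x,p),(x,p')\in\Gamma$. If $x$ lies in no member of $\mathcal I$, then $p=p'=\delta_x$. Otherwise $p=e^\ell p'$ with $\ell$ affine, and $H(p|p')+H(p'|p)=p(\ell)-p'(\ell)=0$. Thus $\Gamma$ is a graph, and $P=J(\pi)$ for some $\pi\in\Pi_M(\mu,\nu)$.

By \eqref{eq:class} and $u=\int u_{\pi_x}\mu(dx)$, the set $\{u>0\}$ is the union of those $I\in\mathcal I$ with $\mu(I)>0$. These intervals are therefore the $I_j$. Fix $(x_0,p_0)\in\Gamma$ with $x_0\in I_j$. All kernels over $I_j$ are equivalent to $p_0$, so $p_0$ is equivalent to $\nu^j\le\nu$. Put $g^j:=c(x_0,\cdot)+\log(dp_0/d\nu)$, and let $y\mapsto f(x)+h(x)(y-x)$ be the affine function relating $(x,\pi_x)$ to $(x_0,p_0)$. By Lemma \ref{lem:closed} it depends continuously on $(x,\pi_x)$, so $f$ and $h$ can be chosen Borel. This gives \eqref{eq:bridge}.
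\end{proof}

\subsection{Sufficiency of \texorpdfstring{$c$}{c}-consistency}

Nothing guarantees that $g^j$ is $\nu^j$-integrable. The next lemma shows that it nevertheless has the same mean under all martingale couplings, in a suitable sense. Integrating convex functions kernel by kernel is an idea of Beiglb\"ock, Nutz and Touzi \cite{BNT}. The point here is that the resulting integral is always finite.

\begin{lemma}\label{lem:conserve}
Let $\pi$ be a $c$-bridge and $\gamma\in\Pi_M(\mu,\nu)$. Then $g^j\in L^1(\gamma_x)\cap L^1(\pi_x)$ for $\mu^j$-a.e.\ $x$, and $x\mapsto\gamma_x(g^j)-\pi_x(g^j)$ is $\mu^j$-integrable with integral zero.
\end{lemma}

\begin{proof}
Write $\ell_x(y):=f(x)+h(x)(y-x)$ and $w:=d\nu^j/d\nu\le1$. Note that $\log w\in L^1(\nu^j)$. For $\nu^j$-a.e.\ $y$, the conditional law of $x$ given $y$ under $\pi|_{I_j\times\R}$ is
\[
\pi^y(dx)=w(y)^{-1}e^{\ell_x(y)+g^j(y)-c(x,y)}\,\mu^j(dx).
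\]
The function
\[
\psi(y):=\log\int e^{\ell_x(y)-a(x)}\,\mu^j(dx)\in(-\infty,\infty]
\]
is convex and lower semicontinuous. Put $r:=\psi+g^j-\log w$. Then $e^{r(y)}=\int e^{c(x,y)-a(x)}\pi^y(dx)$. Jensen's inequality and the bounds on $c$ yield
\[
-\pi^y(a)\le r(y)\le b(y)\qquad\text{for $\nu^j$-a.e.\ }y.
\]
So $r\in L^1(\nu^j)$. In particular $\psi$ is finite $\nu^j$-a.e., and by convexity it is finite on $I_j$. Since $g^j+\psi\in L^1(\nu^j)$, it suffices to prove the lemma with $\psi$ in place of $g^j$.

At a finite endpoint of $I_j$, the value of $\psi$ is its limit from within $I_j$. Taylor's formula and Tonelli's theorem therefore give $\gamma_x(\psi)-\psi(x)=\int_{I_j}u_{\gamma_x}(z)\,\psi''(dz)$ for $\mu^j$-a.e.\ $x$. Hence
\begin{equation}\label{eq:jensen}
\int\big(\gamma_x(\psi)-\psi(x)\big)\,\mu^j(dx)=\int_{I_j}\int(y-z)^+\,(\nu^j-\mu^j)(dy)\,\psi''(dz).
\end{equation}
The integrand on the left is nonnegative, and the right-hand side does not depend on $\gamma$. It remains to show that \eqref{eq:jensen} is finite for $\gamma=\pi$.

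For $y$ with $\psi(y)<\infty$ consider the probability $Q^y(dx):=e^{\ell_x(y)-a(x)-\psi(y)}\mu^j(dx)$. We have $d\pi^y/dQ^y=e^{r(y)+a(x)-c(x,y)}$, so that
\[
H(\pi^y|Q^y)\le b(y)+\pi^y(a).
\]
Under $Q^y$, the logarithmic moment generating function of $h$ is $t\mapsto\psi(y+t)-\psi(y)$. Its Legendre transform is
\[
L_y(s):=\sup_{t\in\R}\big(ts-\psi(y+t)+\psi(y)\big)\ge0.
\]
Lemma \ref{lem:cramer} gives $Q^y(e^{L_y(h)/2})\le4$. The entropy inequality $\alpha(\varphi)\le H(\alpha|\beta)+\log\beta(e^\varphi)$ then shows
\[
\int L_y(h(x))\,\pi^y(dx)\le2b(y)+2\pi^y(a)+2\log4,
\]
and the right-hand side is $\nu^j$-integrable. Finally, the choice $t=x-y$ yields
\[
\psi(y)-\psi(x)-h(x)(y-x)\le L_y(h(x)).
\]
Integrating against $\pi_x$ and then against $\mu^j$, we conclude that \eqref{eq:jensen} is finite.
\end{proof}

\begin{proposition}\label{prop:unique}
There is at most one $c$-bridge $\pi\in\Pi_M(\mu,\nu)$. It satisfies
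\begin{equation}\label{eq:opt}
\cH(\gamma)=H(\gamma|\pi)+\cH(\pi)\qquad\text{for all }\gamma\in\Pi_M(\mu,\nu).
\end{equation}
\end{proposition}

\begin{proof}
Let $\pi,\tilde\pi$ be $c$-bridges with potentials $g^j,\tilde g^j$. For $\mu^j$-a.e.\ $x$, the function $\log(d\pi_x/d\tilde\pi_x)$ equals $g^j-\tilde g^j$ plus an affine function. Hence
\[
H(\pi_x|\tilde\pi_x)+H(\tilde\pi_x|\pi_x)=(\pi_x-\tilde\pi_x)(g^j)-(\pi_x-\tilde\pi_x)(\tilde g^j).
\]
By Lemma \ref{lem:conserve} the right-hand side has $\mu^j$-integral zero. So $\pi=\tilde\pi$.

Let $C(x,p):=H(p\,|\,e^{-c(x,\cdot)}\nu)\ge0$, so that $\cH(\gamma)=\int C(x,\gamma_x)\,\mu(dx)$. For $\mu^j$-a.e.\ $x$ we have $g^j\in L^1(\gamma_x)$, and \eqref{eq:bridge} gives
\[
C(x,\gamma_x)=H(\gamma_x|\pi_x)+f(x)+\gamma_x(g^j),\qquad C(x,\pi_x)=f(x)+\pi_x(g^j).
\]
Eliminate $f(x)$, integrate against $\mu^j$ using Lemma \ref{lem:conserve}, and sum over $j$. Since $\gamma_x=\pi_x$ a.e.\ outside $\bigcup_jI_j$, we obtain \eqref{eq:opt}.
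\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bridge}]
We begin with existence. By Strassen's theorem there is a martingale $(X,Y)$ with marginals $\mu,\nu$. Choose finite $\sigma$-algebras $\mathcal F_k\subset\mathcal G_k$ increasing to $\sigma(X)$ and $\sigma(X,Y)$, respectively. The pair $X_k:=\mathbb E[Y|\mathcal F_k]$, $Y_k:=\mathbb E[Y|\mathcal G_k]$ is a finitely valued martingale, and it converges to $(X,Y)$ in $L^1$.

Let $F_k$ be the range of $Y_k$ together with one further point on either side. Each value of $X_k$ is the barycenter of a probability with support $F_k$. Mix these probabilities, with a sufficiently small weight, into the conditional laws of $Y_k$ given $X_k$. This yields finitely supported $\mu_k,\nu_k$ which converge to $\mu,\nu$ in $\cW_1$ and admit a martingale coupling equivalent to $\mu_k\otimes\nu_k$.

The optimizer $\hat\pi^k$ of \eqref{EMOT} for $(\mu_k,\nu_k,c)$ is then also equivalent to $\mu_k\otimes\nu_k$, because $t\log t$ has slope $-\infty$ at $0$. By the Lagrange multiplier rule its density has the form $e^{f(x)+h(x)(y-x)+g(y)-c(x,y)}$. Thus $J(\hat\pi^k)$ is $c$-consistent. By Lemma \ref{lem:compact} a subsequence converges to some $P\in\Lambda_M(\mu,\nu)$. Propositions \ref{prop:stable} and \ref{prop:structure} show that $P=J(\pi)$ for a $c$-bridge $\pi$. The rest of (i) is Proposition \ref{prop:unique}.

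In (ii), the lifts of the bridges are $c_k$-consistent by Proposition \ref{prop:structure} and relatively compact by Lemma \ref{lem:compact}. As before, each accumulation point is the lift of a $c$-bridge in $\Pi_M(\mu,\nu)$. By (i) it equals $J(\pi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:line}]
\emph{Step 1: convergence of the kernels.} Let $\gamma^n$ be as in Lemma \ref{lem:repair}. By \eqref{eq:rho} and Lemma \ref{lem:compact}, the sequence $J(\gamma^n)$ is relatively compact, with accumulation points in $\Lambda_M(\mu,\nu)$. The same holds for $J(\pi^n)$, since $\gamma^n_x-\pi^n_x\to0$ in total variation for a.e.\ $x$. For the same reason $\sigma_n\to1$ in $L^1(\nu)$.

Off a null set, any two kernels of $\pi^n$ are $c$-related. Propositions \ref{prop:stable} and \ref{prop:structure} and Theorem \ref{thm:bridge}(i) thus give $J(\pi^n)\to J(\pi^*)$. Let $\varrho$ be a bounded metric for the weak topology. All these lifts have first marginal $\mu$, so by Lusin's theorem we may test the convergence with $(x,p)\mapsto\varrho(p,\pi^*_x)$. Hence $\pi^n_x\to\pi^*_x$ weakly, in $\mu$-probability. It is enough to prove the theorem along a subsequence of any given subsequence. We may therefore assume that the kernels converge $\mu$-a.e.

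\emph{Step 2: second marginals.} For Borel $A\subset\R$ let $\alpha^n_A$ and $\alpha_A$ be the second marginals of $\pi^n|_{A\times\R}$ and $\pi^*|_{A\times\R}$. By Step 1, $\alpha^n_A\to\alpha_A$ weakly. Since $\alpha^n_A\le\sigma_n\nu$, the densities of $\alpha^n_A$ are uniformly integrable, and the convergence holds on every Borel set.

We claim that $\alpha^n_{I_j}\to\nu^j$ in total variation. On $I_j$ this follows from $\alpha^n_{I_j}\le\sigma_n\nu$, from $\nu^j|_{I_j}=\nu|_{I_j}$, and from convergence of the masses. Outside $I_j$ the limit is carried by at most two points, so setwise convergence suffices.

Next, $V<\infty$ implies that $\mu$-a.e.\ $x\notin\bigcup_jI_j$ is an atom of $\nu$, as $\pi^*_x=\delta_x$. So $\mu$ is purely atomic outside $\bigcup_jI_j$. For each such atom, the choice $A=\{x\}$ gives $\pi^n_x(\{x\})\to1$. It remains to prove convergence in total variation on each $I_j\times\R$.

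\emph{Step 3: conclusion.} Fix $x_0\in I_j$ outside the exceptional null sets. Let $\ell^n_x$ relate $(x,\pi^n_x)$ to $(x_0,\pi^n_{x_0})$, and let $\ell_x$ relate $(x,\pi^*_x)$ to $(x_0,\pi^*_{x_0})$. Lemma \ref{lem:closed} gives $\ell^n_x\to\ell_x$ for $\mu^j$-a.e.\ $x$. Given $\varepsilon>0$, Egorov's theorem provides $A\subset I_j$ with $\mu(I_j\setminus A)\le\varepsilon$ on which this convergence is uniform and the coefficients of $\ell_x$ are bounded.

Under $\pi^n|_{A\times\R}$, the conditional law of $x$ given $y$ is proportional to $e^{\ell^n_x(y)-c(x,y)}\mu|_A(dx)$. For every $y$ it converges in total variation to the corresponding law for $\pi^*$. By dominated convergence and Step 2,
\[
\limsup_n\big\|(\pi^n-\pi^*)|_{A\times\R}\big\|_{TV}\le\limsup_n\|\alpha^n_A-\alpha_A\|_{TV}\le2\varepsilon.
\]
On $I_j\times\R$ the limit superior is thus at most $4\varepsilon$, and $\varepsilon$ was arbitrary.
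\end{proof}

\section{Convergence in higher dimensions}\label{sec:Rd}

We now work under the assumptions of Theorem \ref{thm:Rd}. Constants $K$ may change from line to line but do not depend on $n$.

The plan is to show that $\cH(\gamma^n)-D_n$ is asymptotically nonpositive along a subsequence. Up to a negligible error, this difference is the integral of $g_n$ against the marginal error. Pairing estimates for the potentials with entropy bounds on the marginal error is familiar from the classical algorithm, see Ghosal and Nutz \cite{GN}. Here the potentials may diverge, and we only control them after an affine correction.

\begin{lemma}\label{lem:gauge}
There are affine functions $\ell_n$ and functions $B_n\ge0$ such that $\tilde g_n:=g_n+\ell_n$ satisfies, for $n\ge1$,
\[
\tilde g_n(y)\le K\big(|y|+B_n(y)\big),\qquad\nu(e^{B_n})\le K,\qquad\|\tilde g_n^-\|_{L^2(\nu)}\le K\sqrt n.
\]
\end{lemma}

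\begin{proof}
The inequality $(t^+)^2\le2(e^t-1-t)$ with $t=\log\sigma_k$ gives $\|\log^+\sigma_k\|^2_{L^2(\nu)}\le2\eta_k$. As $g_n=-\sum_{k<n}\log\sigma_k$, we get
\begin{equation}\label{eq:gminus}
\|g_n^-\|_{L^2(\nu)}\le\sum_{k<n}\sqrt{2\eta_k}\le\sqrt{2nV}.
\end{equation}
With $C(x,p):=H(p\,|\,e^{-c(x,\cdot)}\nu)$ we have, for a.e.\ $x$,
\[
0\le H(\pi^*_x|\pi^n_x)=C(x,\pi^*_x)-f_n(x)-\pi^*_x(g_n).
\]
Hence $\mu(f_n^+)\le V+\nu(g_n^-)$. Since $\mu(f_n)=\sum_{k\le n}\delta_k\ge0$, it follows that $\mu(|f_n|)\le K\sqrt n$.

By \eqref{eq:growth} and inner regularity, there are $\beta\in(0,1]$ and a compact set $A\subset O$ with $\mu(A)>0$ on which the integral in \eqref{eq:growth} is bounded. Jensen's inequality shows that $\nu(c(x,\cdot))$ is bounded on $A$ as well. By compactness,
\[
\kappa:=\inf\Big\{\int\big(v\cdot(y-x)\big)^+\,\nu(dy):x\in A,\ |v|=1\Big\}>0.
\]
Choose $x_n\in A$ at which $\pi^n_x$ is defined and $|f_n(x_n)|\le K\sqrt n$. Put
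\[
\ell_n(y):=f_n(x_n)+h_n(x_n)\cdot(y-x_n),\qquad k_n:=d\pi^n_{x_n}/d\nu.
\]
Then $\nu(k_n)=1$ and
\begin{equation}\label{eq:onekernel}
\tilde g_n=g_n+\ell_n=\log k_n+c(x_n,\cdot).
\end{equation}
The first two claims follow with $B_n(y):=\max\{0,\ \log k_n(y),\ \beta c(x_n,y)-|y|\}$.

By \eqref{eq:onekernel} we have $\ell_n^+\le k_n+c(x_n,\cdot)+g_n^-$. Therefore
\[
\kappa|h_n(x_n)|\le\nu(\ell_n^+)+|f_n(x_n)|\le K\sqrt n.
\]
As $\nu\in\cP_2(\R^d)$, we obtain $\|\ell_n\|_{L^2(\nu)}\le K\sqrt n$. Together with \eqref{eq:gminus} this proves the last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Rd}]
Let $\gamma^n,\rho_n$ be as in Lemma \ref{lem:repair}, and put $\varepsilon_n:=H(\rho_n\nu|\nu)$. By Lemmas \ref{lem:gauge} and \ref{lem:young}, for every $t\in(0,1]$,
\[
\nu\big(\tilde g_n^+(\rho_n-1)^+\big)\le K\int|y|\,|\rho_n-1|\,d\nu+K\Big(t+\frac{\varepsilon_n}t\Big).
\]
In view of \eqref{eq:rho}, the left-hand side is finite and tends to $0$. Since $(1-s)^2\le2(s\log s-s+1)$ on $[0,1]$, the Cauchy--Schwarz inequality gives
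\[
\nu\big(\tilde g_n^-(1-\rho_n)^+\big)\le K\sqrt{n\varepsilon_n}.
\]
The sequence $(\varepsilon_n)$ is summable, so $\liminf_nn\varepsilon_n=0$. We conclude that
\begin{equation}\label{eq:flux}
\liminf_n\ \nu\big(\tilde g_n(\rho_n-1)\big)\le0.
\end{equation}

Because $\gamma^n_x$ has barycenter $x$, for a.e.\ $x$ we have
\[
C(x,\gamma^n_x)=H(\gamma^n_x|\pi^n_x)+f_n(x)-\ell_n(x)+\gamma^n_x(\tilde g_n).
\]
The last term is well defined since $\tilde g_n^+\in L^1(\rho_n\nu)$. Integrating and using $\mu(\ell_n)=\nu(\ell_n)$, we find
\begin{equation}\label{eq:primal}
H(\gamma^n\,|\,e^{-c}\mu\otimes\nu)\le2^{-n}+D_n+\nu\big(\tilde g_n(\rho_n-1)\big).
\end{equation}

Pass to a subsequence which realizes the limit inferior in \eqref{eq:flux}. By Lemma \ref{lem:compact} we may assume that along it $\gamma^n$ converges weakly to some $\gamma\in\Pi_M(\mu,\nu)$. Entropy relative to a fixed finite measure is weakly lower semicontinuous. So \eqref{eq:flux} and \eqref{eq:primal} give
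\[
V\le\cH(\gamma)\le\lim_nD_n.
\]
By \eqref{eq:gap}, the whole sequence $D_n$ is nondecreasing and $V-D_n=H(\pi^*|\pi^n)\ge0$. Hence $H(\pi^*|\pi^n)\searrow0$, and Pinsker's inequality completes the proof.
\end{proof}

\section{Epilogue}\label{sec:epi}

If \eqref{L} fails, the algorithm can stop at once at a coupling which is not a martingale. This happens already for zero cost and an initial law with two atoms.

\begin{example}\label{ex}
Let $\nu\in\cP_1(\R^d)$ have barycenter $m$, let $O\ne\emptyset$, and let $v\ne0$ be orthogonal to $\cD$. Consider the linear map $\varphi\mapsto\int\varphi(y)\,y\,\nu(dy)$ on bounded functions with $\nu(\varphi)=0$. It is onto $\R^d$, since $\nu$ is not carried by a hyperplane. We can thus choose $|\varphi|\le1/2$ whose image is $tv$ for some $t>0$. Put
\[
c:=0,\qquad\mu:=\tfrac12(\delta_{m+tv}+\delta_{m-tv}).
\]
The kernels $(1\pm\varphi)\nu$ define a martingale coupling of $\mu$ and $\nu$ with finite entropy. They are equivalent to $\nu$, so their barycenters $m\pm tv$ lie in $O$. Hence \eqref{A} holds.

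For $x=m\pm tv$, the integral $\int e^{h\cdot(y-x)}\nu(dy)$ is infinite if $h\notin\cD$. If $h\in\cD$, it is at least $e^{h\cdot(m-x)}=1$. Therefore $h_0=0$, $f_0=0$ and $g_1=0$. It follows that $\pi^n=\mu\otimes\nu$ for all $n$, and this is not a martingale coupling.
\end{example}

\begin{proof}[Proof of Corollary \ref{cor:sharp}]
If \eqref{L} holds, apply Theorem \ref{thm:line} or Theorem \ref{thm:Rd}. If it fails, use Example \ref{ex}.
\end{proof}

Thus \eqref{L} is optimal. We make no such claim for the other hypotheses. In particular, we do not know whether for $d\ge2$ the second moment and condition \eqref{eq:growth} can be replaced by the assumptions of Theorem \ref{thm:line}. The proof on the line does not carry over. Two distinct kernels with the same barycenter can lie in a common hyperplane, and the proof of Lemma \ref{lem:conserve} uses $d=1$ both in \eqref{eq:jensen} and through Lemma \ref{lem:cramer}.

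\section{Appendix}

The three lemmas below are known, and we include their short proofs. The first is the compactness property of the lift from \cite{BBP19,BP22}.

\begin{lemma}\label{lem:compact}
Let $\gamma^k\in\Pi_M(\mu_k,\nu_k)$, where $\mu_k\to\mu$ and $\nu_k\to\nu$ in $\cW_1$. Then $(J(\gamma^k))_k$ is relatively compact, with accumulation points in $\Lambda_M(\mu,\nu)$. Likewise $(\gamma^k)_k$ is relatively compact, with accumulation points in $\Pi_M(\mu,\nu)$.
\end{lemma}

\begin{proof}
By the theorem of de la Vall\'ee Poussin there is a continuous superlinear function $\Psi\ge0$ on $\R^d$ with $K:=\sup_k\nu_k(\Psi)<\infty$. The set $\{p:p(\Psi)\le M\}$ is weakly compact, and the barycenter is continuous on it. Hence
\[
F_M:=\{(x,p):p(\Psi)\le M,\ p\text{ has barycenter }x\}
\]
is compact. By Markov's inequality, $J(\gamma^k)(F_M)\ge1-K/M$. This gives tightness, and the bound passes to every accumulation point. All remaining claims follow from the weak continuity of the map $P\mapsto\int\delta_x\otimes p\,P(dx,dp)$, which sends $J(\gamma^k)$ to $\gamma^k$.
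\end{proof}

\begin{lemma}\label{lem:young}
Let $\rho\nu$ be a probability, let $B\ge0$ be measurable, and let $t\in(0,1]$. Then
\[
\nu\big(B(\rho-1)^+\big)\le t\,\nu(e^B)+t^{-1}H(\rho\nu|\nu).
\]
\end{lemma}

\begin{proof}
For $r,s\ge0$, Young's inequality reads $rs\le(e^r-1-r)+((1+s)\log(1+s)-s)$. Take $r=tB$ and $s=(\rho-1)^+$. The first bracket is at most $t^2e^B$, and the second is at most $\rho\log\rho-\rho+1$. Integrate and divide by $t$.
\end{proof}

The last lemma is a standard bound from large deviations, cf.\ \cite[Lemma 5.1.14]{DZ}.

\begin{lemma}\label{lem:cramer}
Let $T$ be a real random variable and $L(s):=\sup_{t\in\R}(ts-\log\mathbb E e^{tT})$. Then $\mathbb Ee^{L(T)/2}\le4$.
\end{lemma}

\begin{proof}
Let $F(s):=\mathbb P(T\le s)$ and $G(s):=\mathbb P(T\ge s)$. By Markov's inequality, $ts-\log\mathbb Ee^{tT}$ is at most $-\log G(s)$ for $t\ge0$ and at most $-\log F(s)$ for $t\le0$. So $e^{L/2}\le F^{-1/2}+G^{-1/2}$. Both $F(T)$ and $G(T)$ stochastically dominate a uniform variable $U$ on $(0,1)$, and $\mathbb EU^{-1/2}=2$.
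\end{proof}

\end{document}
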